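# The (4,4) and (4,2) gravitational-waveform modes of quasi-circular compact binaries to the 4PN order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the modes $(\ell,m)=(4,4)$ and $(4,2)$ of non-spinning compact binaries on quasi-circular orbits to the fourth post-Newtonian (4PN) order in the waveform, for any mass ratio. This is 3PN beyond their leading term. Two ingredients were missing: the mass–quadrupole–quadrupole interaction in the radiative hexadecapole, and the 3PN hexadecapole moment of the binary. We derive the first from Bondi's equations. The second follows from Poincaré covariance, polynomial dependence on the masses, and the exact solution for two uniformly accelerated masses of opposite signs. The modes are given in PN-expanded and factorized forms.

## I. Introduction

The waveform amplitude of non-spinning quasi-circular binaries was completed to 3.5PN order by Henry [1], following Refs. [2–4]. The (2,2) mode has since reached 4PN order [5], and the memory modes 3.5PN order [6].

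The (4,4) mode is the largest subdominant mode for equal masses. It and the (4,2) mode have remained at the accuracy of Ref. [1], which recent effective-one-body (EOB) resummations still use [7]. Their next term is known for a test mass [9,10], and the first mass-ratio correction to the (4,4) amplitude has been fitted to self-force data [8]. The scattering waveform is now known at order $G^4$ [11], but it has not been continued to these bound-orbit modes.

In this paper we obtain both modes at 4PN order for all mass ratios. This requires the "tail-of-memory" interaction $M\times M_{ij}\times M_{kl}$ in the radiative hexadecapole. Trestini and Blanchet computed that interaction for the radiative quadrupole [12]. It also requires the 3PN hexadecapole moment, which we determine without integrating the 3PN metric.

The use of mass polynomiality to extend small-mass-ratio information is due to Bini, Damour and Geralico [13]. The accelerated pair goes back to Bondi and was constructed in Refs. [14]. We also rely on Bondi's equations [15] and on the series of Mano, Suzuki and Takasugi [16].

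Section II describes the method and Sec. III gives the results and checks. Appendix A defines the moments, Appendix B treats the wave zone, Appendix C builds an effective source, and Appendix D treats the accelerated pair.

## II. Overview of the method

### A. Modes and multipole moments

We set $G=c=1$, $M=m_1+m_2$, $\nu=m_1m_2/M^2$, $\delta=(m_1-m_2)/M$ and $x=(M\omega)^{2/3}$. With the phase variable $\psi$ and conventions of Ref. [1],

$$h_{\ell m}=\frac{2M\nu x}{R}\sqrt{\frac{16\pi}{5}}\,\hat H_{\ell m}\,e^{-im\psi}.$$

As in Ref. [1], interactions are counted by their formal order in $1/c$. We write $\mathcal L_m=\gamma_E+\ln(2m\sqrt x)$.

Let $y$ be the coordinate along the line joining the bodies. We normalize the corotating components $M_{\ell m}$ of the mass moments so that a unit Newtonian mass at $y$ gives $y^\ell$. For a time dependence $e^{\lambda t}$, with $\lambda=-im\omega$, we denote by $\hat U_\ell$ the radiative moment divided by $\lambda^\ell$.

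We use the following published results.

1. In harmonic coordinates, the PN solution through 3PN order is Poincaré covariant and independent of the bodies' structure. At given positions and velocities it is polynomial in the masses [17].

2. For circular orbits of separation $r$, with $g=M/r$ [17,18],
$$\omega^2r^2=g\left[1+(\nu-3)g+\left(6+\tfrac{41}{4}\nu+\nu^2\right)g^2\right],\qquad y_{1,2}=r\left(-\tfrac\delta2+3\nu\delta g^2\pm\tfrac12\right),\tag{2.1}$$
and $E=M-\frac12M\nu g\left[1-\frac{7-\nu}{4}g-\frac{7-49\nu-\nu^2}{8}g^2\right]$.

3. The modes (2,2), (3,3) and (3,1) are known to relative 3PN order, as listed in Ref. [1].

4. The test-mass amplitudes are known for all $(\ell,m)$ to relative 2PN order, Eqs. (3.20)–(3.21) of Ref. [10]. The test-mass coefficients of $x^3$ in $\rho_{44}$ and $\rho_{42}$ are [9,10]
$$\frac{16600939332793}{1098809712000}-\frac{12568}{3465}\mathcal L_4,\qquad \frac{848238724511}{219761942400}-\frac{3142}{3465}\mathcal L_2.\tag{2.2}$$

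### B. Computational method

**Moments.** At 3PN order the definition of a mass moment becomes ambiguous and involves a scale $r_0$. Appendix A gives a definition that is polynomial in the masses and transforms under the Poincaré group as in linearized theory.

**Wave zone.** For these moments, Appendix B gives $\hat U_\ell=F_\ell M_\ell$ for $\ell=2,3$, and

$$\hat U_{44}=F_4M_{44}+\tfrac12\mathcal K(\tfrac\lambda2,\tfrac\lambda2)\,\hat U_{22}^2,\qquad \hat U_{42}=F_4M_{42}+\tfrac12\mathcal K(\lambda,0)\,\hat U_{22}M_{20}.\tag{2.3}$$

We omit terms of relative 2.5PN order, which are known and do not feed the 3PN term. The linear factor is

$$F_\ell=\frac{\Gamma(\ell+1+2M\lambda)}{\ell!\,(2\lambda)^{2M\lambda}}\,e^{2M\lambda t_\ell}\Big\{1+M^2\lambda^2\big[b_\ell(\gamma_E+\ln2\lambda r_0)+e_\ell\big]\Big\}.\tag{2.4}$$

| $\ell$ | $t_\ell$ | $b_\ell$ | $e_\ell$ |
|---|---|---|---|
| 2 | $-1/12$ | $214/105$ | $-9773/5040$ |
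| 3 | $17/60$ | $26/21$ | $-22873/12600$ |
| 4 | $23/60$ | $3142/3465$ | $-8969233/5821200$ |

Set $\lambda=\lambda_1+\lambda_2$, $p=\lambda_1\lambda_2$, $w=p/\lambda^2$ and $\kappa=\frac45w^3-\frac{18}5w^2+\frac{42}5w-\frac{21}5$. The memory and tail-of-memory kernel is

$$\begin{aligned}\mathcal K(\lambda_1,\lambda_2)={}&\lambda\kappa\Big(1-\frac{M\lambda}{30}\Big)+M\Big[\frac{4303}{350}p-\frac{259361}{69300}\lambda^2+\frac{42}{5}\sum_{i=1,2}(\lambda_i^2-p)\ln\frac{\lambda_i}{\lambda}\\&+\Big(\frac{464}{165}\lambda^2-\frac{48}{5}p\Big)(\gamma_E+\ln2\lambda r_0)\Big].\end{aligned}\tag{2.5}$$

From now on $r_0=r$.

**Near zone.** Appendix C constructs a flat-space source on the segment between the bodies, which we call the rod. It is polynomial in the masses in its comoving frame, and it reproduces all moments through 2PN order.

The difference between the binary and the rod starts at 3PN order, so it transforms like a Newtonian mass distribution. Its $\ell=m$ components are the moments $\int\delta\mu\,y^\ell dy$ of a line density $\delta\mu$. Consider

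$$\Delta=\int\delta\mu\,(y-y_1)^2(y-y_2)^2\,dy.\tag{2.6}$$

The double zeros make $\Delta$ insensitive to 3PN displacements of the bodies. The orbit (2.1) therefore suffices, and the gauge logarithms of harmonic coordinates drop out.

In the comoving frame the relative velocity enters through its square, which is $M/r$ at leading order. Hence $\Delta$ is a quartic polynomial in the masses. It is symmetric and vanishes when either mass does, so

$$\Delta=m_1m_2\,r\,(AM^2+Bm_1m_2).\tag{2.7}$$

The lower moments in (2.6) are known, and the test-mass limit (2.2) fixes $A$.

To find $B$, we continue the polynomial solution to masses of opposite signs. The relative velocity then vanishes at $M\simeq m_1m_2/r$. At that point the pair accelerates uniformly, its field is known exactly, and the $A$ term is of higher order. Appendix D gives

$$B=\frac{2239}{840}.\tag{2.8}$$

**Assembly.** Set $M=1$ and $\mathfrak m_m=x^4M_{4m}/\nu$. The $x^3$ coefficients found in Appendix C are

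$$\begin{aligned}\mathfrak m_4^{(3)}&=\text{const}-\tfrac{3031694107}{25225200}\nu-\tfrac{1128951}{11440}\nu^2+\tfrac{11141255}{92664}\nu^3-\tfrac{26185069}{1544400}\nu^4+\tfrac{41\pi^2}{48}\nu(1-3\nu),\\ \mathfrak m_2^{(3)}&=\text{const}-\tfrac{85439423}{5045040}\nu+\tfrac{1525993}{57200}\nu^2-\tfrac{8891009}{463320}\nu^3+\tfrac{4265999}{1544400}\nu^4+\tfrac{41\pi^2}{48}\nu(1-3\nu).\end{aligned}\tag{2.9}$$

In terms of the phase $\psi$, Eq. (2.3) becomes

$$\frac{x^4\hat U_{4m}}{\nu}=|T_{4m}|\,e^{i\theta_mx^{3/2}+i\pi m^2b_4x^3/2}\Big\{\mathfrak m_m\big[1-m^2x^3(b_4\mathcal L_m+e_4)\big]+\nu N_m\Big\}.\tag{2.10}$$

Here $\ln|T_{4m}|=\pi mx^{3/2}+m^2x^3\left(\frac{205}{72}-\frac{\pi^2}3\right)$, $\theta_4=8\ln2-\frac{42}5$, $\theta_2=-\frac{21}5$, and

$$\begin{aligned}N_4&=\tfrac{37}{8}ix^{3/2}+x^3\left[37\ln2-\tfrac{118207}{3465}-\tfrac{544}{165}\left(\mathcal L_4-\tfrac{i\pi}2\right)\right],\\ N_2&=\tfrac{21}{5}ix^{3/2}-x^3\left[\tfrac{361567}{34650}+\tfrac{928}{165}\left(\mathcal L_2-\tfrac{i\pi}2\right)\right].\end{aligned}$$

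## III. Results

### A. Spin-weighted spherical modes

Let $\hat H^{3.5\rm PN}_{\ell m}$ be the expressions of Ref. [1]. Then

$$\hat H_{44}=\hat H_{44}^{3.5\rm PN}-\frac89\sqrt{\frac57}\,C_{44}\,x^4+\mathcal O(x^{9/2}),\qquad \hat H_{42}=\hat H_{42}^{3.5\rm PN}+\frac{\sqrt5}{63}\,C_{42}\,x^4+\mathcal O(x^{9/2}),$$

where

$$\begin{aligned}C_{44}={}&\frac{42783901441}{499458960}+(1-3\nu)\Big[\frac{8\pi^2}{3}+\frac{336}{5}\ln2-32\ln^22-\frac{50272}{3465}\mathcal L_4+i\pi\Big(32\ln2-\frac{91288}{3465}\Big)\Big]\\&+\nu\Big(-\frac{427342411}{1940400}+\frac{41\pi^2}{48}-\frac{544}{165}\mathcal L_4+\frac{6649}{330}i\pi\Big)\\&-\nu^2\Big(\frac{1128951}{11440}+\frac{41\pi^2}{16}\Big)+\frac{11141255}{92664}\nu^3-\frac{26185069}{1544400}\nu^4,\end{aligned}\tag{3.1}$$

$$\begin{aligned}C_{42}={}&\frac{44982355673}{2497294800}+(1-3\nu)\Big[\frac{2\pi^2}{3}-\frac{12568}{3465}\mathcal L_2-\frac{22822}{3465}i\pi\Big]\\&+\nu\Big(-\frac{906247687}{25225200}+\frac{41\pi^2}{48}-\frac{928}{165}\mathcal L_2+\frac{370}{33}i\pi\Big)\\&+\nu^2\Big(\frac{1525993}{57200}-\frac{41\pi^2}{16}\Big)-\frac{8891009}{463320}\nu^3+\frac{4265999}{1544400}\nu^4.\end{aligned}\tag{3.2}$$

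The values at $\nu=0$ are inputs. The dependence on $\nu$ is the new result.

### B. Effective-one-body factorized modes

In the factorization $h^{(N)}\hat S_{\rm eff}Te^{i\delta}f$ of Refs. [1,9], with $v=\sqrt x$ and $N=1-3\nu$, the coefficients of $v^6$ are

$$\begin{aligned}f_{44}^{(6)}={}&\frac1N\Big[\frac{11985502766}{156080925}+\nu\Big(37\ln2-\frac{15246883}{63063}-\frac{544}{165}\mathcal L_4\Big)-\frac{4023}{55}\nu^2\\&+\frac{106536431}{926640}\nu^3-\frac{26185069}{1544400}\nu^4\Big]+\frac{1369\nu^2}{128N^2}+\frac{41\pi^2}{48}\nu-\frac{50272}{3465}\mathcal L_4,\end{aligned}$$

$$\begin{aligned}f_{42}^{(6)}={}&\frac1N\Big[\frac{5180369659}{312161850}-\nu\Big(\frac{158631251}{3153150}+\frac{928}{165}\mathcal L_2\Big)+\frac{103343}{3575}\nu^2\\&-\frac{16952497}{926640}\nu^3+\frac{4265999}{1544400}\nu^4\Big]+\frac{441\nu^2}{50N^2}+\frac{41\pi^2}{48}\nu-\frac{12568}{3465}\mathcal L_2,\end{aligned}$$

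$$\delta_{44}^{(6)}=\pi\Big(\frac{25136}{3465}+\frac{272\,\nu}{165N}\Big),\qquad \delta_{42}^{(6)}=\pi\Big(\frac{6284}{3465}+\frac{464\,\nu}{165N}\Big).$$

The residual amplitudes are $\rho_{4m}=f_{4m}^{1/4}$.

### C. Checks

None of the following was imposed.

1. The term $\lambda\kappa$ in (2.5) is the known quadrupole–quadrupole interaction [19]. The sums $t_\ell+\sum_{j\le\ell}1/j-\frac12$ are the known tail constants $\frac{11}{12},\frac{97}{60},\frac{59}{30}$.

2. The coefficient of $\ln r_0$ in $M_4$ must have no pole at $M=0$ in a moving frame. It must also vanish for the accelerated pair. These requirements give two identities, both of which hold:
$$36b_4-48b_3+12b_2=\tfrac{2784}{165}-\tfrac{96}{5},\qquad 6b_4-12b_3+6b_2=\tfrac{464}{165}.$$

3. The rod is fixed by test-mass data. It reproduces the full $\nu$ dependence of the modes (2,2), (3,3), (3,1), (4,4), (4,3) and (4,2) at relative 2PN order.

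4. At 3PN order, polynomiality requires $D_{33}-\frac32D_{22}+(\frac14+\frac\nu2)D_{00}-3\nu D_{11}$ and $D_{31}-D_{33}$, defined in Appendix C, to be independent of $\nu$. Both are.

5. The accelerated pair passes two exact comparisons, given in Appendix D.

6. The coefficient of $\nu v^6$ in $\rho_{44}$ is $-2.505-\frac{136}{165}\mathcal L_4$. At $v=0.20,\,0.25,\,0.30$ it equals $-3.37,\,-3.55,\,-3.70$. The self-force fit of Ref. [8], $-3.56+15.6v^2-216v^4$, gives $-3.28,\,-3.43,\,-3.91$. That fit was not designed to measure PN coefficients, so this test is approximate. It is the only external test of $B$, of the $e_\ell$, and of the rational $\mathcal O(M)$ part of $\mathcal K$.

## IV. Summary

We have extended the (4,4) and (4,2) modes from 3.5PN to 4PN order for any mass ratio. We also obtained the tail-of-memory term of the radiative hexadecapole for arbitrary frequencies.

This does not complete the 4PN waveform. In particular, the (3,2) mode needs the 3PN current octupole. That moment vanishes with the relative velocity, so the accelerated pair does not determine it.

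## Appendix A: Definition of the 3PN moments

A product of $n+1$ mass moments of ranks $\ell_i$ can correct a moment of rank $\ell$ at order $G^n/c^{2n+k}$. Dimensional analysis gives $k=n+\sum\ell_i-\ell$ time derivatives. Rotational covariance requires $\sum\ell_i-\ell$ to be even and non-negative.

Quadratic corrections are therefore time-odd. The first time-even correction has $n=k=2$ and $\sum\ell_i=\ell$, and it is of 3PN order. Products involving current moments enter later. The same counting applies to non-linear corrections to the Poincaré transformation law, with the displacement or boost counted as a factor of rank one.

A coupling with $\sum\ell_i=\ell$ is determined by its highest-weight components. Highest-weight fields are invariant under the raising operator, a complex Killing vector $\partial_\chi$ whose norm we call $C$. In adapted coordinates, flat space is

$$ds^2=-dT^2+d\zeta\,d\eta+\zeta^2d\chi^2,\qquad \rho^2\equiv\zeta\eta,$$

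with $\rho$ the usual radius. A mass $m$ at $\zeta=0$, $\eta=y$ has potential $m/\sqrt{\zeta(\eta-y)}$ and moments $my^\ell$.

In the non-linear field we set $\Phi=\ln(C/\zeta)$ and impose

$$g^{\zeta\zeta}=g^{\zeta T}=0,\qquad g^{\zeta\eta}=2e^{-2\Phi}.\tag{A1}$$

These are transport equations along $\eta$, solved algebraically on each power of $\rho$. With at most two time derivatives, the only free constant is a shift of $\eta$ proportional to $M^2/\zeta$. We fix it by putting the Schwarzschild metric in isotropic form. Starting from harmonic coordinates, this construction preserves polynomiality.

The conditions (A1) are invariant under time reversal, translations of $\eta$, and the boosts $T\to T+V\zeta/2$, $\eta\to\eta+VT+V^2\zeta/4$. Define

$$\mathcal R_j[A]\propto\int dT'A(T')\left[\rho^2-(T-T')^2\right]^{(j-1)/2},\qquad \mathcal R_j[A]=\rho^j\Big[A+\frac{\rho^2\ddot A}{2(j+2)}+\dots\Big].$$

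We expand $\Phi$ in terms $(-\partial_\eta)^\ell\mathcal R_j[A_{j\ell}]/\ell!$, representing logarithms by $j$-derivatives. The kernel is boost invariant, so each family $A_{j\ell}$ transforms like $\sum my^\ell$. We define $M_\ell=A_{-1,\ell}$.

Explicitly, let $a_\ell=(\frac12)_\ell/\ell!$ and $h_\ell=\sum_{i=1}^\ell(2i-1)^{-1}$. If

$$\Phi\supset a_\ell\,\eta^{-\ell}\Big[\frac{P_\ell+B_\ell\ln(\rho/r_0)}{\rho}+\frac{S_\ell}{\rho^3}\Big],\qquad\text{then}\qquad M_\ell=P_\ell+h_\ell B_\ell+\frac{\ddot S_\ell}{4\ell+2}.\tag{A2}$$

## Appendix B: Wave-zone interactions

### 1. Field equations

We take the axisymmetric equations of Ref. [15] at large imaginary polar angle, where $\sin\theta\propto e^s$. With $f=1-2M/R$,

$$ds^2=-e^{2\beta}\left[(f+V)du^2+2du\,dR\right]-R^2e^{2\gamma}\left(ds-W\,du/R\right)^2+R^2e^{2s-2\gamma}d\chi^2.$$

Let $\vartheta=-R\partial_R$ and $X=-(\vartheta+1)W$. A linear mode $e^{\lambda u+\ell s}$ derives from $Y=\sum Y_nR^{-n}$ through

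$$\gamma=(\vartheta-2)(\vartheta+1)Y,\qquad W=-2(\ell+2)\vartheta Y,\qquad V=2(\ell+1)(\ell+2)Y.$$

The exception is the $1/R$ term of $V$, which is $(\ell+1)(\ell+2)c/R$, where $c$ is the shear. For $n\ge3$,

$$2\lambda(n+2)Y_{n+1}=[\ell(\ell+1)-n(n-1)]Y_n+2M(n-1)(n-3)Y_{n-1}.$$

For $\ell=2$, put $Q=c/4\lambda^2=-\hat U_2/32$. To first order in $M$,

$$(Y_1,\dots,Y_4)=Q\left(-2\lambda^2,\ 2\lambda,\ 1+\tfrac{M\lambda}2,\ 0\right),\qquad Y_{n\ge5}=-MQ\,(n-4)!\,(-2\lambda)^{4-n}.$$

The second-order $\ell=4$ fields, which are $\beta$ and the primed quantities, obey

$$\begin{aligned}\vartheta\beta&=-\tfrac12(\vartheta\gamma)^2,\\ (\vartheta-2)X'&=12\vartheta\gamma'-2X\vartheta\gamma-12\vartheta(\gamma^2)-8(\vartheta+2)\beta,\\ (1-\vartheta)V'&=\tfrac52(3-\vartheta)W'-30\gamma'+\tfrac14X^2+22\beta+30\gamma^2,\\ 4R(1-\vartheta)\dot\gamma'&=(\vartheta-1)\left(2f\vartheta\gamma'+3W'+2V\vartheta\gamma+4\gamma W\right)+10W\vartheta\gamma-\tfrac12X^2-24\beta.\end{aligned}\tag{B1}$$

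Set $z=\vartheta(\vartheta-1)\gamma'=\sum z_nR^{-n}$ and eliminate $W'$. The part bilinear in two modes satisfies

$$-4\lambda(n-2)z_{n+1}-2(n-5)(n+4)z_n+4M(n^2-1)z_{n-1}=\sum_{a+b=n}K(a,b)\,Y^{(1)}_aY^{(2)}_b,\tag{B2}$$

where $K$ is symmetric and, for $a\ge b$,

$$\begin{aligned}K(a,1)&=-16(a-1)a(a+1)(a+2)(3a^2+a-7),\\ K(a,2)&=16a(a+1)(a+2)(3a^3-14a^2-11a-6),\\ K(a,3)&=16(a+1)(a+2)(3a^4-12a^3-53a^2-122a+84).\end{aligned}$$

Bondi's supplementary conditions supply the first coefficient:

$$\tfrac43\dot z_3=4Mc'+120\int c'+8\iint\dot c^2-36c^2.$$

### 2. From infinity to the near zone

We look for the moment $M_4$ at which no $\ell=4$ wave is emitted. Thus we set $c'=0$, and we suppress the factor $Q^{(1)}Q^{(2)}$. Then

$$\begin{aligned}z_3&=\lambda^3(192w^3-864w^2),\qquad z_4=7z_3/\lambda-2688p,\\ z_5&=\lambda(3360\kappa+3072)+M\lambda^2(1440w^3-6480w^2-5520w),\\ z_6&=13440+M\lambda(10752w^3-48384w^2-8064w).\end{aligned}$$

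For $n\ge8$, substitution in (B2) verifies the solution

$$z_n=-8M(n-1)(n-2)(n-7)!\sum_i(-2\lambda_i)^{7-n}\mathcal P_i(n)+\frac{24\,h\,(-2\lambda)^{7-n}(n+3)!}{10!\,(n-3)(n-4)(n-5)},$$

$$2\mathcal P_1(n)=-3n^3+27n^2-35n+54+\frac{\lambda_2}{\lambda_1}n(n-6)(3n^2-11n+3).$$

Here $\mathcal P_2$ follows by exchanging the labels. The equations $n=6,7$ fix

$$h=M\left(10080w^3-45360w^2+257040w-\tfrac{969360}{11}\right).$$

For ${\rm Re}\,\lambda_i>0$, the retarded solution is the Borel sum of this series. Write $z_n=(-1)^nZ(n)$ and represent the sum over $n\ge8$ as a Mellin–Barnes integral. Its small-$R$ expansion is minus the sum of the residues of $\pi Z(n)R^{-n}/\sin\pi n$ at $n<8$.

The double pole at $n=5$ gives the near-zone coefficient of $R^{-5}$. With $\mathcal L(\lambda)=\gamma_E+\ln2\lambda$, it is

$$\tilde z=z_5-16M\sum_i\left[3521\lambda_i^2-2221p-(2148\lambda_i^2-1380p)\mathcal L(\lambda_i)\right]+\tfrac{8}{15}\lambda^2h\left[\mathcal L(\lambda)-\tfrac{341}{280}\right],\tag{B3}$$

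plus the terms obtained by adding $\ln R$ to each $\mathcal L$.

### 3. Transformation to the gauge (A1)

In the near zone, with $\tilde Q=Q[1+M\lambda/2+2M\lambda\mathcal L(\lambda)]$,

$$Y=\tilde Q\,R^{2M\lambda}\left[R^{-3}+MR^{-4}+(2\lambda-5M\lambda^2)R^{-2}-2\lambda^2R^{-1}\right].$$

We use $T_0=u+R+2M\ln R$ and the isotropic radius $\rho$. For any function $A$, let $A^\rho=\rho\partial_\rho A$, $A^t=Rf^{-1/2}\partial_{T_0}A$, $A^s=\partial_sA$ and $A^+=A^\rho+A^t$. Then

$$R^2g^{-1}(dA,dB)=e^{-2\beta}\Big[A^\rho B^\rho-A^tB^t+\frac VfA^+B^+-\frac{W}{\sqrt f}(A^+B^s+A^sB^+)\Big]-e^{-2\gamma}A^sB^s.$$

We solve (A1) about $\zeta=\rho e^s$, $\eta=\rho e^{-s}$, $T=T_0$, with $C=Re^{s-\gamma}$. In the tables below, $\Phi$ is expressed in the new coordinates.

At first order we list the coefficients of $\tilde Qe^{2s}\rho^{-3}\,(1,\lambda\rho,\lambda^2\rho^2)$.

| | order $M^0$ | order $M/\rho$ |
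|---|---|---|
| $\gamma$ | $4,-4,6$ | $-2,-12,-3$ |
| $W$ | $-24,-8,36$ | $40,64,44$ |
| $V$ | $24,24,12$ | $-48,-72,-120$ |
| $\delta\ln\zeta$ | $8,4,-8$ | $-3,-16,-131/4$ |
| $\delta\ln\eta$ | $-8,20,-16$ | $6,32,-25/4$ |
| $\delta T/\rho$ | $12,8,-14$ | $16,-45/4,-224/3$ |
| $\Phi$ | $-12,0,2$ | $5,40,95/4$ |

At second order we take the solution of (B1) whose only $R^{-5}$ term in $z$ is $360M\Lambda\ln R$. The equations force

$$\Lambda=\big(12992\,\tilde Q\ddot{\tilde Q}-9184\,\dot{\tilde Q}^2\big)/495,$$

in agreement with the logarithms accompanying (B3). We list the coefficients of $e^{4s}\rho^{-6}(\tilde Q^2,\rho\tilde Q\dot{\tilde Q},\rho^2\tilde Q\ddot{\tilde Q},\rho^2\dot{\tilde Q}^2)$. The last column multiplies $M\Lambda e^{4s}\rho^{-5}$.

| | order $M^0$ | order $M/\rho$ | $\Lambda$ term |
|---|---|---|---|
| $\gamma'$ | $224,-448,684,-16$ | $(-123440,-436096,-148864,929136)/385$ | $18\ln\rho+\frac{81}{10}$ |
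| $W'$ | $-480,1088,-2720,544$ | $(1228320,1254432,6311264,-8273152)/1155$ | $-60\ln\rho-45$ |
| $V'$ | $120,-1232,4232,-1096$ | $(-68400,2307960,-11026184,9501400)/1155$ | $60\ln\rho+57$ |
| $\beta$ | $-12,24,-24,-12$ | $(120,2980,-524,-3100)/35$ | $0$ |
| $\delta\ln\zeta$ | $28,-288,727,-143$ | $(-171720,-507564,-245332,5051960)/3465$ | $12\ln\rho+\frac{52}5$ |
| $\delta\ln\eta$ | $-160,480,-\frac{1871}3,-\frac{1289}3$ | not needed | not needed |
| $\Phi$ | $-60,256,-915,255$ | $\frac{684}{11},\frac{1616}{5},-\frac{111806}{495},-\frac{1150712}{495}$ | $-30\ln\rho-\frac{37}2$ |

By (A2), this solution has

$$a_4M_4=256\,\tilde Q\dot{\tilde Q}-M\Big(\frac{200410}{99}\tilde Q\ddot{\tilde Q}+\frac{515564}{495}\dot{\tilde Q}^2\Big)-30M\Lambda\ln r_0.$$

For two modes, replace $(\tilde Q\dot{\tilde Q},\tilde Q\ddot{\tilde Q},\dot{\tilde Q}^2)$ by $(\lambda,\lambda^2-2p,2p)\,\tilde Q^{(1)}\tilde Q^{(2)}$. The linear $\ell=4$ solution with amplitude (B3) adds $-\frac1{12}\tilde z\left(1-\frac{46}{15}M\lambda\right)$.

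The resulting moment emits no $\ell=4$ wave, so it equals $-\mathcal K\hat U_2^{(1)}\hat U_2^{(2)}/F_4$. This gives (2.5).

### 4. The linear factor

Let $\varepsilon=2M\lambda$ and $L=\ell(\ell+1)$. The function $\mathcal X=e^{-\lambda R_*}R\,\vartheta(\vartheta+1)Y$ obeys the Regge–Wheeler equation, with $R_*=R+2M\ln(R-2M)$. Write $e^{\lambda R_*}\mathcal X=\sum\chi_nR^{-n}$. The series of Ref. [16] takes the form

$$\chi_n=\frac{(-2\lambda)^{-n}}{n!}\sum_j c_j\,\Gamma(n+\varepsilon-J)\,\Gamma(n+\varepsilon+J+1),\qquad J=\hat\ell+j,$$

$$\left[L-J(J+1)+5\varepsilon^2-\varepsilon+\alpha_J+\alpha_{-J-1}\right]c_j=\alpha_{J-1}c_{j-1}+\alpha_{-J-2}c_{j+1},$$

$$\alpha_J=\frac{\varepsilon(J+1-\varepsilon)\left[(J+1-\varepsilon)^2-4\right]}{(J+1)(2J+1)}.$$

We solve this at generic $\ell$. The results to order $\varepsilon^2$ are regular at integers $\ell\ge2$, and $\hat\ell=\ell+b_\ell M^2\lambda^2$.

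The Mellin–Barnes residue at $n=\hat\ell-\varepsilon$ gives the near-zone coefficient

$$\chi_0\,(2\lambda)^{\varepsilon-\hat\ell}\,\frac{\Gamma(2\hat\ell+1)}{\Gamma(\hat\ell+1+\varepsilon)}\,e^{n_1\varepsilon+n_2\varepsilon^2},\qquad e^{n_1\varepsilon+n_2\varepsilon^2}=\frac{\sum_{j\ge0}(-1)^jc_j(2\hat\ell+1)_j/j!}{\sum_j(-1)^jc_j(\hat\ell+1+\varepsilon)_j/(\hat\ell+1-\varepsilon)_j}.$$

In the near zone, $\mathcal X\propto R^{-\hat\ell}\left[1+x_1M/R+x_2M^2/R^2+\mathcal O(\lambda^2)\right]$. The Regge–Wheeler-gauge metric functions $K$, $H$ and $h_{tR}=\lambda\hat h$ follow from

$$K=\Big[\frac{L}{2R}+\frac{6Mf}{(L-2)R^2}+\frac{12M\lambda^2}{L(L-2)}\Big]\mathcal X+\Big[1+\frac{6M}{(L-2)R}\Big]f\mathcal X',$$

$$(f\hat h)'=H+K,\qquad f(H-K)'+2MH/R^2=\lambda^2\hat h.$$

The radiated amplitude is thus proportional to $\chi_0\left[1-6\varepsilon/(L(L-2))\right]$. On each power $\rho^{-a}$, the conditions (A1) give

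$$\delta\ln\zeta=\frac{K-H}{2(a+\ell)},\qquad \delta\ln\eta=\frac{a+3\ell-2}{a+\ell-2}\,\delta\ln\zeta,$$

and then $\Phi=\frac K2-\delta\ln\zeta+\frac12(1-\sqrt f)\,\delta\ln(\zeta\eta)$.

Let $\varphi_0$ and $\varphi_2$ be the coefficients of $M^2/\rho^2$ and $M^2\lambda^2$ in $\Phi$, relative to its leading term $\rho^{-\hat\ell-1}$.

| $\ell$ | $x_1$ | $x_2$ | $n_1$ | $n_2$ | $\varphi_0$ | $\varphi_2$ |
|---|---|---|---|---|---|---|
| 2 | $5/3$ | $20/7$ | $2/3$ | $-29/21$ | $15/56$ | $19/30$ |
| 3 | $3$ | $7$ | $7/6$ | $-41/24$ | $31/120$ | $967/560$ |
| 4 | $21/5$ | $672/55$ | $17/10$ | $-11863/5390$ | $27/110$ | $1745909/831600$ |

Using (A2), we obtain (2.4) with

$$t_\ell=\frac{x_1}2-n_1-\frac{6}{L(L-2)},\qquad e_\ell=\frac{x_2-x_1^2}{2}-4-4n_2-\frac{72}{L^2(L-2)^2}-\varphi_2-\frac{\varphi_0}{4\ell+2}-b_\ell h_\ell.$$

## Appendix C: The effective source

### 1. Moments of a rotating rod

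Let $\mathsf K=\partial_t+\omega\partial_\phi$, $v=\omega y$ and $\Gamma=(1-v^2)^{-1/2}$. The local vorticity is $\varpi=\omega\Gamma^2$, and $z$ is the direction normal to the orbital plane.

The rod is inextensible and its stress is fixed by force balance. It carries densities $\mu$ of mass and $\sigma$ of spin. It also carries densities $q$ and $\tau$ that couple to the comoving tidal fields $E_{zz}$ and $\nabla_zB_{zz}$.

Its moments are the variation of $\int dy\,|\mathsf K|\,(\mu-\sigma\varpi+qE_{zz}+\tau\nabla_zB_{zz})$, at fixed proper length, under a regular vacuum mode. That mode derives from

$$\Psi=\sum_k\psi_k\,\omega^{2k}y^{\ell+1+2k},\qquad \psi_k=\frac{(-m^2/2)^k(2\ell+1)!!}{k!\,(2\ell+2k+1)!!}.$$

For even parity, $K=\Psi'+L\Psi/2y$, $H=K-m^2\omega^2y\Psi$ and $h_{ty}=\partial_t(y\Psi)'$. For odd parity, $h_{t\phi}\propto(y\Psi)'$ and $h_{y\phi}\propto y\partial_t\Psi$. The mass and current moments are

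$$\begin{aligned}M_{\ell m}=\int dy\,\Gamma y^\ell\Big\{&\mu\sum_{k}c_kv^{2k}+\omega\sigma(d_0+d_1v^2)+\frac q{y^2}(m^2-\ell^2+d_2v^2)\\&+\frac{2\omega\tau}{y^2}(m^2-\ell^2)\Big(\ell-2-\frac{m^2}{\ell+1}\Big)\Big\},\end{aligned}\tag{C1}$$

$$\begin{aligned}S_{\ell m}=\int dy\,\Gamma y^{\ell-1}\Big\{&\mu\omega y^2\sum_k\psi_k\frac{\ell+2+2k}{\ell+2}v^{2k}+\sigma\Big[\frac{\ell+1}2(1+v^2)-\frac{m^2(\ell+9)}{4(2\ell+3)}v^2\Big]\\&+\omega q\,(m^2-\ell^2+1)+\frac{(\ell+1)\tau}{2y^2}\big[m^2-(\ell-1)^2\big]\Big\}.\end{aligned}\tag{C2}$$

Here $c_0=1$ and, with $L_+=(\ell+1)(\ell+2)$,

$$c_k=H_k+K_{k-1}-\frac{H_{k-1}}{\ell+2k-1},\qquad H_k=\psi_k\Big[1+\frac{8k(\ell+k+1)}{L_+}\Big],\qquad K_k=\psi_k\Big[1+\frac{4k}{L_+}\Big],$$

$$d_0=2\ell-\frac{2m^2}{\ell+1},\qquad d_1=\frac{2\ell+1+2m^2}{\ell+1}+\psi_1\Big[2\ell+12+\frac{4\ell+12-2m^2(\ell+4)}{L_+}\Big],$$

$$d_2=\psi_1\Big[\Big(m^2-\frac L2\Big)\frac{\ell+9}{\ell+1}-\frac{\ell(\ell-1)}2\Big]+\frac{2m^2(\ell-1)}{\ell+1}-\ell(\ell-1).$$

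For $\ell=m=0$ and $\ell=m=1$, Eq. (C1) gives the energy and the mass dipole.

### 2. Matching through 2PN order

In the comoving frame, each tensor index transverse to the rod costs one power of the relative velocity. The four densities therefore span all moments through 2PN order.

The map from densities to comoving moments is triangular, so the densities are polynomial in the masses. Through order $G^2$, every term is linear in one of the masses. The test-mass limit and exchange symmetry then determine everything.

We match (C1) and (C2) to the formulas of Ref. [10], which also hold at $m=0$. We fix $\ell=0,1$ from the conserved quantities. Let $\alpha$ run from 0 at body 1 to 1 at body 2, and set $\bar\alpha=\alpha(1-\alpha)$ and $\Pi=m_1m_2$. The result is

$$\begin{aligned}\mu\,dy&=\Big[\Big(m_1-\frac\Pi r\Big)\delta(\alpha)+\Big(m_2-\frac\Pi r\Big)\delta(1-\alpha)+\frac\Pi r+\frac{\Pi}{r^2}\big(m_1\mathsf f(\alpha)+m_2\mathsf f(1-\alpha)\big)\Big]d\alpha,\\ \sigma\,dy&=\Pi\varpi r\Big[4-2\bar\alpha+\frac{m_1\mathsf k(\alpha)+m_2\mathsf k(1-\alpha)}{r}\Big]d\alpha,\\ q\,dy&=-2\Pi\varpi^2r^3(1-\bar\alpha)^2d\alpha,\qquad \tau\,dy=-\Pi\varpi^3r^5\bar\alpha^2(2-\bar\alpha)\,d\alpha.\end{aligned}\tag{C3}$$

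Only the moments $\mathsf f_n=\int\mathsf f\alpha^nd\alpha$ and $\mathsf k_n=\int\mathsf k\alpha^nd\alpha$ are needed. They are $\mathsf f_0=\frac73$, $\mathsf f_1=\frac83$, and

$$\mathsf f_n=\frac58-\frac{9n}4-\frac{15}{8(2n-1)}-\frac1{n+1}+\frac8{n+2}-\frac8{n+3}\qquad(n\ge2),$$

$$\frac{\ell+1}{2}\mathsf k_{\ell-1}=\frac74+\frac{45}{8(2\ell-1)}+\frac{15}{8(2\ell+1)}+\frac{21}{2(\ell+2)}-\frac{29}{\ell+3}+\frac{45}{2(\ell+4)}\qquad(\ell\ge1).$$

### 3. The 3PN remainder

Set $M=1$ and insert (C3) and (2.1) in (C1). We convert with $g=x\left[1+(1-\frac\nu3)x+(1-\frac{65}{12}\nu)x^2\right]$, taken as exact, since an $x^4$ term would cancel from $\Delta$. The $x^3$ coefficients of $x^4M_{4m}^{\rm rod}/\nu$ are

$$\begin{aligned}m=4:&\quad\text{const}-\tfrac{34609133}{1201200}\nu+\tfrac{20817937}{720720}\nu^2+\tfrac{2024159}{30888}\nu^3-\tfrac{8804623}{514800}\nu^4,\\ m=2:&\quad\text{const}-\tfrac{414679}{171600}\nu+\tfrac{555846809}{3603600}\nu^2-\tfrac{11411633}{154440}\nu^3+\tfrac{1345733}{514800}\nu^4.\end{aligned}\tag{C4}$$

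Define $D_{\ell m}=(M_{\ell m}-M_{\ell m}^{\rm rod})/(\nu g^3r^\ell)$, further divided by $-\delta$ when $\ell$ is odd. The true moments are $M_{00}=E$, $M_{11}=0$, and $\hat U_{\ell m}/F_\ell$ for $\ell=2,3$. This gives

$$\begin{aligned}D_{00}&=-\tfrac{41}{120}-\tfrac{67}{12}\nu,\qquad D_{11}=\tfrac{89}{60}-\tfrac{43}{24}\nu,\\ D_{22}&=\tfrac{356681}{14700}+\left(\tfrac{4547}{360}+\tfrac{41\pi^2}{96}\right)\nu-\tfrac{257}{36}\nu^2-\tfrac2{81}\nu^3,\\ D_{33}&=\tfrac{402707}{11760}+\left(\tfrac{1997}{80}+\tfrac{41\pi^2}{64}\right)\nu-\tfrac{319}{24}\nu^2-\tfrac1{27}\nu^3.\end{aligned}$$

Equations (2.6) and (2.7) read

$$D_{44}-2\delta^2D_{33}+(1-6\nu)D_{22}+2\nu\delta^2D_{11}+\nu^2D_{00}=A+B\nu.$$

With (2.8),

$$D_{44}=\text{const}-\tfrac{8059099}{88200}\nu-\tfrac{9185}{72}\nu^2+\tfrac{17723}{324}\nu^3+\tfrac4{27}\nu^4+\tfrac{41\pi^2}{48}\nu(1-3\nu).\tag{C5}$$

The modes with $m=\ell-2$ also involve a 3PN density $\delta q$. Couplings with four $z$-derivatives do not contribute to them.

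The density $\delta q$ contains two powers of the relative velocity, and hence a factor $M$. Its first three moments about the midpoint are therefore $\nu g^3(q_0r^2,\,-\delta\,q_1r^3,\,q_2r^4)$, with constant $q_n$. By (C1),

$$D_{20}-D_{22}=-4q_0,\qquad D_{31}-D_{33}=-4q_0-8q_1,\qquad D_{42}-D_{44}=-12q_2-\delta^2(3q_0+12q_1).$$

The first two differences can be evaluated for a test mass. The static quadrupole follows from the regular solution $h_{tt}\propto(R-2)^2$, $K\propto R^2-2$, which gives

$$x^2M_{20}/\nu=(1-3x+4x^2-2x^3)/\sqrt{1-3x}.$$

We find $D_{20}-D_{22}=-\frac{97121}{14700}$ and $D_{31}-D_{33}=-\frac{35528}{2205}$. Therefore

$$D_{42}=D_{44}+\text{const}+\tfrac{1129757}{14700}\nu.$$

Adding $D_{44}$ and $D_{42}$ to (C4) gives (2.9).

## Appendix D: The uniformly accelerated pair

### 1. Configuration

Set $r=1$ and $\epsilon=(m_1-m_2)/2$, with the bodies at $\xi=\pm\frac12$. At zero relative velocity, the helical Killing vector becomes a boost of norm $1+a\xi$. The accelerations are then $a_{1,2}=a/(1\pm a/2)$. The 2PN equation of motion [17],

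$$a_1=-m_2\left(1-5m_1-4m_2+\tfrac{57}4m_1^2+\tfrac{69}2m_1m_2+9m_2^2\right),$$

and its counterpart for body 2 give

$$M=-\epsilon^2+\mathcal O(\epsilon^4),\qquad a=\epsilon\left(1-\tfrac{15}2\epsilon^2+\dots\right).$$

Hence $\Delta=B\epsilon^4$ at leading order.

The metric is of Weyl type [14]:

$$ds^2=-(1+a\xi)^2e^{2U}d\tau^2+e^{2k-2U}(d\xi^2+d\varrho^2)+\varrho^2e^{-2U}d\phi^2.$$

Put $\zeta=\xi+i\varrho$. The potential $U$ is harmonic in the Weyl coordinates $\zeta+a\zeta^2/2$, and

$$(1+a\bar\zeta)\,\bar\partial k=(\bar\zeta-\zeta)\left[a\,\bar\partial U+(1+a\xi)(\bar\partial U)^2\right].$$

The multipole coefficients $w_\ell$ of $-U$ are the moments of the Komar mass along $Z=\xi+a\xi^2/2$. We compare the rod and the exact solution on the test function $\varphi=(Z-Z_1)^2(Z-Z_2)^2$, where $Z_{1,2}=\pm\frac12+\frac a8$.

### 2. The rod and the exact solution

For the rod, $\sigma=q=\tau=0$. Eliminating the stress, its Komar integral is

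$$\int\mu\Big[(1+a\xi)\varphi+a\int^\xi\varphi\Big]d\xi.$$

The end masses and the uniform part of (C3) leave a uniform Komar density $-\frac{29}4\epsilon^4$, which contributes $-\frac{29}{120}\epsilon^4$. The moments of $\mathsf f$ in powers of $\frac12-\alpha$ are

$$\tfrac73,\quad-\tfrac32,\quad-\tfrac{391}{60},\quad-\tfrac{15}8,\quad-\tfrac{1973}{560},\quad-\tfrac{583}{672}.$$

The even ones contribute $-\frac5{42}\epsilon^4$ and the odd ones $\frac{11}{210}\epsilon^4$. The rod total is $-\frac{37}{120}\epsilon^4$.

In the exact solution, each body is a segment of Komar density $\frac12$ and signed length $2\sigma_{1,2}$. Matching the 1PN moments gives $\sigma_{1,2}=\pm\epsilon+\epsilon^2$, with centres at $Z_{1,2}+\mathcal O(\epsilon^2)$. The Komar integral is $(\sigma_1^3+\sigma_2^3)/3=2\epsilon^4$.

### 3. Conversion of the Weyl moments

The $w_\ell$ of a non-linear solution differ by cubic terms from those of the linear solution with the same moments (A2). Let $D=w_1\simeq\epsilon$. By the counting of Appendix A, the relevant differences are $\kappa_5D^3$ in $w_5$ and $\kappa_4D^3a$ in $w_4$.

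To find them, it suffices to take a dipole, for which regularity of the axis requires $w_0=2aD$. Let $U_3$ be the potential of the two cubic terms. The highest-weight limit is $t=\bar\zeta/\zeta\to0$, at fixed $\hat a=a\zeta$ and fixed $\mathcal U=\frac D2\zeta^{-1/2}\bar\zeta^{-3/2}$. To first order in $\hat a$,

$$U=-\mathcal U\left[1-\tfrac{\hat a}4+t\left(1+\tfrac52\hat a\right)\right]+U_3,\qquad k=\hat a\,\mathcal U(1-2t)+\mathcal U^2\left(\tfrac9{16t}+\hat a-\tfrac14\right)-\hat aU_3.$$

The conditions (A1) are solved by

$$\Phi=-U+\ln\frac{\zeta-\bar\zeta}{\zeta-\eta},\qquad \frac1{\zeta-\eta}=\int\frac{e^{2k}\,d\bar\zeta}{(\zeta-\bar\zeta)^2}.$$

To the required order,

$$\eta-\bar\zeta=-\bar\zeta\left[4\hat a\,\mathcal U+\mathcal U^2\left(\tfrac3{8t}+\tfrac18+\hat a\right)\right],\qquad \ln\frac{\zeta-\bar\zeta}{\zeta-\eta}=-4\hat at\,\mathcal U-\tfrac38\mathcal U^2-\hat a\,\mathcal U^3\left(\tfrac12+\tfrac78\kappa_5\right).$$

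After eliminating $\bar\zeta$ in favour of $\eta$, the cubic part of $\Phi$ is

$$\mathcal U^3\Big[\frac{(63\kappa_5-18)(1-\hat a/4)}{32t}+\frac{35\kappa_5-12}{32}+\hat a\,\frac{140\kappa_4-455\kappa_5+181}{64}\Big].$$

A finite limit requires $\kappa_5=\frac27$. In the notation of (A2), we then have $P_4=(\kappa_4+\frac{51}{140})D^3a$ and $S_3=-D^3/40$.

The accelerated motion $\eta\to\eta-aT^2/2$ gives $\ddot S_4/9=4aS_3/7$. The cubic part of $M_4$ is therefore $(\kappa_4+\frac5{14})D^3a$, and it vanishes for $\kappa_4=-\frac5{14}$.

The linear solution equivalent to the exact one thus has its $w_4$ larger by $\frac5{14}\epsilon^4$. Subtracting the rod,

$$B=2+\frac5{14}+\frac{37}{120}=\frac{2239}{840}.$$

Two independent comparisons test this appendix.

- For the test function $Z\varphi$ at order $\epsilon^3$, the exact solution gives $\frac13-\frac27=\frac1{21}$. The rod, built from test-mass data alone, also gives $\frac1{21}$.
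- Translating the static fields of Appendix B gives $S_3/7=\left(\frac{31}{420}-\frac9{56}+\frac1{12}\right)D^3=-\frac{D^3}{280}$, in agreement with the value above.
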